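# A short elementary proof of stretched-exponential decay for subcritical parking times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damron, Lyu and Sivakoff proved that the parking time of a car on $\mathbb Z^d$ has tail $\exp(-\Theta(t^{d/(d+2)}))$ when the car density $p$ is small. Bou-Rabee and Panagiotis extended this to all $p<1/2$, using a covariance inequality, a differential inequality and the Donsker–Varadhan theorem. We give a short proof for all $p<1/2$, with explicit constants, that relies on no result from the literature. Its main step is a Chernoff bound comparing two densities, proved by induction on the number of sites.

## 1. Introduction

### The model

An *itinerary* specifies a nearest-neighbour step and a priority in $[0,1]$ for each time $s\ge1$. Let $\nu$ be the law under which all steps and priorities are independent and uniform. Under $\mathbb P_p$, the variables $(\omega_x)_{x\in\mathbb Z^d}$ are independent with law
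$$\mu_p=(1-p)\,\delta_*+p\,\nu .$$
If $\omega_x=*$, then $x$ is initially a vacant parking spot. Otherwise a car starts at $x$ and follows the itinerary $\omega_x$ until it parks. When cars arrive at a vacant spot, the one with the highest current priority parks there for good. Equal priorities, a null event, are resolved by a fixed ordering of the starting sites.

Let $S_s$ be the set of vacant spots at time $s$. Let $C_s$ be the set of unparked cars, labelled by their starting sites. The rules are then:

* **(R1)** A site is in $S_{s+1}$ if and only if it is in $S_s$ and no car of $C_s$ moves to it at time $s+1$.
* **(R2)** A car is in $C_{s+1}$ if and only if it is in $C_s$ and its destination at time $s+1$ either is not in $S_s$ or is also the destination of a car of $C_s$ with higher priority.

Let $\tau$ be the parking time of the car starting at the origin, with $\tau=0$ if there is no such car. Thus $\{\tau>t\}=\{0\in C_t\}$.

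**Theorem.** *Let $d\ge1$ and $\alpha=d/(d+2)$. For every integer $t\ge1$,*
$$\mathbb P_p(\tau>t)\ \ge\ \exp\Big(-\big(3+3^d\log\tfrac1p\big)\,t^{\alpha}\Big)\qquad\text{if }0<p\le1, \tag{1}$$
$$\mathbb P_p(\tau>t)\ \le\ p\,\exp\Big(-\frac{(1-2p)^2}{240\,d^2}\,t^{\alpha}\Big)\qquad\text{if }0\le p<\tfrac12. \tag{2}$$

### Previous results

The model was introduced in [DGJLS]. Damron, Lyu and Sivakoff [DLS, Theorem 1.1] proved the lower bound $\exp(-C_1t^\alpha)$ for all $p>0$. They proved the upper bound $p\exp(-c_2t^\alpha)$ for $p<p_0$, with $c_2$ bounded away from zero on closed subintervals of $[0,p_0)$. Here $p_0=1/2$ if $d=1$, and $p_0=\frac12\big[1-\sqrt{1-(de)^{-2}}\big]$ if $d\ge2$. Since $p_0\le1/2$, the theorem above contains theirs, including the prefactor $p$ and the uniformity of $c_2$.

Their upper bound uses the busy-subgraph lemma of [DGJLS] and a union bound over lattice animals. It also needs a spectral estimate for exit times, which rests on an isoperimetric theorem of Levine and Peres [LP].

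The strongest previous result is that of Bou-Rabee and Panagiotis [BP, Theorem 1.1]. They obtain the exponent $\alpha$ for all $0<p<1/2$ in every dimension. They also allow more general i.i.d. initial laws, which we do not treat.

Their proof, outlined in [BP, §1.7], tags a car and tilts the initial law to raise the density of cars. It considers the covariance between the car's survival indicator and the number of vacant spots in its range, and bounds it by the derivative of the survival probability in the tilt parameter. It then integrates the resulting differential inequality and applies the Donsker–Varadhan theorem [DV] on the range of random walk.

### What is new

The contribution is the proof of (2), together with its explicit constant. The range $p<1/2$ is not new. We share with [BP] the plan of counting vacant spots in the range of the tagged car and comparing with a higher density. We simplify it in three ways.

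1. One application of a Chernoff bound (Lemma 1) replaces the covariance estimate, the differentiation in the density and the integration.
2. We work on a finite torus. Counting cars and spots then replaces both the mass transport principle and the case-by-case tracking of a discrepancy between coupled processes.
3. Observing the walk at equally spaced times (Lemma 3) replaces the Donsker–Varadhan theorem.

None of the tools behind the upper bound of [DLS] is needed.

Lemma 1 is a relative of the bicriterion concentration inequality of Alon et al. [A+, Theorem 3], proved there for Bernoulli variables by the entropy method. Our variables carry itineraries, and we give a direct inductive proof. The monotonicity used in Section 3 is standard; see [CRS] and [BP, §2]. Lemma 3 is a weak form of the estimate in [DV], proved by a block argument of a familiar kind. The lower bound follows the strategy of [DLS], with the classical confinement estimate written out.

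Throughout, $(X_s)$ is simple random walk on $\mathbb Z^d$ started at $0$, with law $\mathbf P$, expectation $\mathbf E$ and range $R_t=\{X_0,\dots,X_t\}$.

## 2. A Chernoff bound with two densities

Write $\omega^x$ for the configuration $\omega$ with $\omega_x$ replaced by $*$. The point of the next bound is that it does not depend on the number of sites.

**Lemma 1.** *Let $H$ be a measurable function of finitely many coordinates $\omega_x$ such that*
$$0\le H(\omega^x)-H(\omega)\le2\qquad\text{for all }\omega\text{ and }x. \tag{3}$$
*If $0<\lambda<1$, $0\le q\le1$ and $p=(1-\lambda)q$, then*
$$\mathbb E_p\,e^{-\lambda H}\le e^{-\lambda\,\mathbb E_qH}.$$

*Proof.* Suppose first that there is one coordinate, and put $G=H(*)-H\in[0,2]$. Since $G^k\le2^{k-1}G\le k!\,G$ for $k\ge1$, the exponential series gives
$$e^{\lambda G}\le1+\frac{\lambda}{1-\lambda}\,G.$$
Since $G(*)=0$, we have $\mathbb E_pG=(1-\lambda)\mathbb E_qG$. Hence
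$$\mathbb E_p\,e^{\lambda G}\le1+\lambda\,\mathbb E_qG\le e^{\lambda\,\mathbb E_qG}.$$
Multiplying by $e^{-\lambda H(*)}$ proves this case.

In general, let $\bar H$ be the $\mu_q$-average of $H$ over one coordinate. The case just proved, applied with the other coordinates held fixed, gives $\mathbb E_pe^{-\lambda H}\le\mathbb E_pe^{-\lambda\bar H}$. The function $\bar H$ has one coordinate fewer, still satisfies (3), and has $\mathbb E_q\bar H=\mathbb E_qH$. Induction finishes the proof. ∎

## 3. From parking to the range

**Lemma 2.** *Let $0<p<1/2$ and $\lambda=\frac12-p$. For every integer $t\ge1$,*
$$\mathbb P_p(\tau>t)\le e\,p\;\mathbf E\,e^{-\lambda^2|R_t|}.$$

*Proof.* By the state of a site we mean whether it is a vacant spot and which unparked cars are there. By induction on $s$, the state of $y$ at time $s$ is determined by the $\omega_x$ with $x$ within distance $s$ of $y$. So $\{\tau>t\}$ is determined by the sites within distance $2t$ of the origin. We may therefore run the process on the torus $\mathbb T=(\mathbb Z/10t\,\mathbb Z)^d$ without changing $\mathbb P_p(\tau>t)$ or $|R_t|$.

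Each parking removes one car and one vacant spot, so on $\mathbb T$,
$$|S_t|-|C_t|=|S_0|-|C_0|. \tag{4}$$
Fix a set $A\subseteq\mathbb T$ and let $H=|S_t\cap A|$.

*Step 1: $H$ satisfies (3).* Let $(S_s,C_s)$ and $(S'_s,C'_s)$ be the processes started from $\omega$ and $\omega^x$. We claim that
$$S'_s\supseteq S_s\quad\text{and}\quad C'_s\subseteq C_s\qquad\text{for all }s.$$
This holds at $s=0$. It passes from $s$ to $s+1$ because enlarging $S_s$ and shrinking $C_s$ can only make the condition in (R1) easier to meet and the condition in (R2) harder to meet. Hence, by (4),
$$0\le H(\omega^x)-H(\omega)\le|S'_t|-|S_t|\le\big(|S'_t|-|C'_t|\big)-\big(|S_t|-|C_t|\big)\le2,$$
since at time $0$ at most one car has been turned into a spot.

*Step 2: $H$ is rarely small.* Put $q=p/(1-\lambda)=2p/(1+2p)$. By (4), $\mathbb E_q|S_t|\ge(1-2q)|\mathbb T|$. By translation invariance, all sites are equally likely to be in $S_t$, so
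$$\mathbb E_qH\ge(1-2q)|A|=\frac{2\lambda}{1+2p}\,|A|\ge\lambda|A|.$$
Markov's inequality and Lemma 1 give
$$\mathbb P_p(H\le2)\le e^{2\lambda}\,\mathbb E_pe^{-\lambda H}\le e^{1-\lambda^2|A|}. \tag{5}$$

*Step 3: the car at the origin.* Fix an itinerary $\gamma$. Take $A$ to be the set of sites it visits at times $0,\dots,t$ when started at the origin. Let $\tilde\omega$ be $\omega$ with $\omega_0$ replaced by $\gamma$.

Suppose that $\tau(\tilde\omega)>t$. In that configuration the car from the origin has visited every site of $A$ by time $t$. A visited site is never vacant afterwards, so $H(\tilde\omega)=0$. Since $\omega^0=\tilde\omega^0$, Step 1 gives
$$H(\omega)\le H(\omega^0)\le H(\tilde\omega)+2=2.$$
By (5), therefore, $\mathbb P_p(\tau(\tilde\omega)>t)\le e^{1-\lambda^2|A|}$. Integrating over $\gamma$ against $p\,\nu$ proves the lemma. ∎

## 4. The range of the walk

**Lemma 3.** *For $0\le a\le1$ and every integer $t\ge1$,*
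$$\mathbf E\,e^{-a|R_t|}\le\exp\Big(-\frac{a\,t^\alpha}{12d}\Big).$$

*Proof.* We first check the standard bound $\mathbf P(X_m=y)\le(d/m)^{d/2}$. Fourier inversion, the $\pi$-periodicity of $|\cos|$, and the inequality $0\le\cos u\le1-u^2/3$ for $|u|\le\pi/2$ give
$$\mathbf P(X_m=y)\le\frac1{\pi^d}\int_{[-\frac\pi2,\frac\pi2]^d}\Big(\frac1d\sum_{i=1}^d\cos\theta_i\Big)^m\,\mathrm d\theta\le\frac1{\pi^d}\int_{\mathbb R^d}e^{-m|\theta|^2/(3d)}\,\mathrm d\theta=\Big(\frac{3d}{\pi m}\Big)^{d/2}.$$

Put $r=t^{1/(d+2)}$, $m=\lceil2dr^2\rceil$ and $n=\lfloor t/m\rfloor$. Then $2dr^2\le m\le3dr^2$, so
$$\mathbf P(X_m=y)\le r^{-d}\ \text{ for all }y,\qquad n\le\frac{r^d}2,\qquad n+1\ge\frac{r^d}{3d}.$$

For $1\le k\le n$, let $I_k$ be the indicator that $X_{km}\notin\{X_0,X_m,\dots,X_{(k-1)m}\}$. This set has at most $n$ points. So, given the walk up to time $(k-1)m$, the probability that $I_k=0$ is at most $nr^{-d}\le1/2$. The conditional mean of $e^{-aI_k}$ is therefore at most
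$$\tfrac12(1+e^{-a})\le1-\tfrac a4\le e^{-a/4}.$$
Since $|R_t|\ge1+I_1+\dots+I_n$, successive conditioning gives
$$\mathbf E\,e^{-a|R_t|}\le e^{-a(n+1)/4}\le e^{-ar^d/(12d)}.$$
Finally, $r^d=t^\alpha$. ∎

## 5. Proof of the theorem

**Upper bound.** The case $p=0$ is trivial. Let $0<p<1/2$, and put $\lambda=\frac12-p$ and $v=\mathbb P_p(\tau>t)/p$. Lemmas 2 and 3 give
$$v\le\exp\Big(1-\frac{\lambda^2t^\alpha}{12d}\Big). \tag{6}$$

It remains to remove the $1$ from the exponent. A car's first step leads to a spot with probability $1-p\ge1/2$. It then has the highest priority among the at most $2d$ arriving cars with probability at least $1/(2d)$. Hence $v\le1-\frac1{4d}$, and so $v^{4d}\le e^{-1}$. Multiplying this by (6) gives
$$v^{5d}\le v^{4d+1}\le\exp\Big(-\frac{\lambda^2t^\alpha}{12d}\Big).$$
Since $\lambda^2=(1-2p)^2/4$, this is (2).

**Lower bound.** Put $r=t^{1/(d+2)}$, $M=\lfloor r\rfloor+1$ and $B=\{x\in\mathbb Z^d:\max_i|x_i|<M\}$. Then $|B|\le(3r)^d=3^dt^\alpha$. If every site of $B$ starts with a car, and the car from the origin stays in $B$ through time $t$, then $\tau>t$. Thus
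$$\mathbb P_p(\tau>t)\ge p^{|B|}\,\mathbf P(R_t\subseteq B). \tag{7}$$

Let $u=\pi/(2M)\le\pi/4$ and $f(x)=\prod_{i=1}^d\cos(ux_i)$. The average of $f$ over the neighbours of $x$ is $f(x)\cos u$. Also $f(0)=1$, $f\le1$, and $f$ vanishes at every site outside $B$ that is adjacent to $B$. By the Markov property,
$$\mathbf P(R_t\subseteq B)\ge\mathbf E\big[f(X_t);\,R_t\subseteq B\big]=(\cos u)^t\ge e^{-u^2t}\ge e^{-3t^\alpha}.$$
Here we used $\cos u\ge1-u^2/2\ge e^{-u^2}$ for $0\le u\le1$, and $u^2\le3/r^2$. Substituting into (7) gives (1). ∎
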